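# One contraction suffices: global well-posedness of the Maxwell–Dirac–Thirring–Gross–Neveu equations in $L^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Selberg's theorem that the Maxwell–Dirac–Thirring–Gross–Neveu equations in one space dimension are globally well posed for spinor data in the critical space $L^2$. We divide each spinor component by a weight that is built from the data and is constant along that component's characteristics. This turns the critical problem into a Picard–Lindelöf problem for bounded functions. One contraction in a supremum norm then solves it for arbitrarily large data and times. A second choice of weight gives Lipschitz dependence on the data.

## 1. Introduction

Write $\partial_\pm=\partial_t\pm\partial_x$ and $\Box=\partial_+\partial_-$. The unknowns are a spinor $\psi=(u_+,u_-)\in\mathbb C^2$ and real potentials $A_0,A_1$. The equations are

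$$
\begin{aligned}
\partial_\pm u_\pm&=-imu_\mp+i\lambda_1(A_0\pm A_1)u_\pm+iN(u_\pm,u_\mp),\\
\Box(A_0\pm A_1)&=-2\lambda_1|u_\mp|^2,
\end{aligned}\tag{1}
$$

where
$$N(u,v)=2\lambda_2|v|^2u+2\lambda_3\operatorname{Re}(u\bar v)\,v .$$
The real parameters $m,\lambda_1,\lambda_2,\lambda_3$ are fixed, and all constants may depend on them. Put
$$E=\partial_xA_0-\partial_tA_1,\qquad L=\partial_tA_0-\partial_xA_1,\qquad \mathcal A=(A_0,A_1,E).$$
Thus $E$ is the electric field and $L=0$ is the Lorenz gauge condition. The initial conditions are

$$\psi=f=(f_+,f_-),\qquad \mathcal A=a=(a_0,a_1,E_0),\qquad L=0\qquad\text{at }t=0.\tag{2}$$

### Known results

For regular data, global existence is due to Chadam [4] for Maxwell–Dirac, to Delgado [5] for the Thirring model with or without the electromagnetic field, and to Huh [6] for the Gross–Neveu model. For $L^2$ data and no electromagnetic field, it is due to Candy [3] for the Thirring model, and to Huh–Moon [7] and Zhang–Zhao [12] for the Gross–Neveu model. Selberg [8, Theorems 1 and 2] proved global well-posedness in $L^2$ for the full system (1), and greatly simplified the arguments of [3, 7]. Selberg and Tesfahun [9] later gave a short proof for Maxwell–Dirac, with different data spaces for the potentials. That proof does not cover the critical cubic terms.

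To my knowledge, the simplest proof for (1) is that of [8]. It introduces five families of norms and proves linear, null-form and wave estimates in them. It then iterates under a smallness condition, and obtains charge conservation through persistence of regularity and smooth approximation. Finally it shows that charge does not concentrate, and continues the solution in small time steps. The method of [12] starts from global smooth solutions, compares them using Bony and Glimm functionals on triangles of small charge, and runs an induction over a grid of such triangles.

### What is new

The contribution of this paper is the proof. From earlier work we keep the local charge identity and the pointwise estimate of Delgado and Huh, and we prove both below. The rest of the existence, uniqueness and stability theory is replaced by the substitution
$$u_\pm(x,t)=w(x\mp t)\,U_\pm(x,t),\qquad w=1+|f|,$$
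and one application of Banach's fixed point theorem to bounded functions. This needs no space-time $L^2$ norms, smallness condition, smooth approximation, non-concentration argument or continuation in time. The whole argument is in Section 3, and Section 4 reads off the remaining assertions.

The proof also covers $L^2_{\rm loc}$ data. It gives a Lipschitz estimate, not stated in [8], whose constant depends on the size of the data and not on their profile.

Several ingredients have antecedents. Majorants of the form $p(x\mp t)$ are used in [8], and earlier by Tartar [10] for semilinear hyperbolic systems. Our substitution amounts to a conformal change to the null coordinates $\int_0^{x\pm t}w^2$, analogous to the energy-dependent coordinates of Bressan and Zheng [2]. The exponential weight in the contraction is Bielecki's device [1].

### The theorem

A *solution* on a compact time interval containing $0$ consists of $\psi\in C_tL^2_{\rm loc}$ and continuous $A_0,A_1$ that satisfy (1) and (2) in the sense of distributions, with

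$$|u_\pm(x,t)|\le p(x\mp t)\quad\text{a.e., for some }p\in L^2_{\rm loc}(\mathbb R).\tag{3}$$

By (3) and Fubini's theorem in the variables $x\pm t$, the right sides of (1) are locally integrable. The wave equations give $A_0,A_1\in C^1_t\mathcal D'$, so (2) makes sense. This class contains the uniqueness class of [8]. A *global solution* is a solution on every $[-T,T]$.

Let $BC$ denote the bounded continuous functions with the supremum norm. Let $D$ be the space of $f\in L^2_{\rm loc}$ such that $\|f\|_{L^2(y,y+1)}\to0$ as $|y|\to\infty$, with norm $\sup_y\|f\|_{L^2(y,y+1)}$. Each space $D(T)$ of [8] is $D$ with an equivalent norm. For a compact interval $I$, put
$$I_t=\{x:\ x-t,\ x+t\in I\},\qquad \|(f,a)\|_I=\|f\|_{L^2(I)}+\sup_I\big(|a_0|+|a_1|+|E_0|\big).$$

**Theorem.** *Let $f\in L^2_{\rm loc}(\mathbb R;\mathbb C^2)$ and $a\in C(\mathbb R;\mathbb R^3)$.*

**(a)** *Problem (1)–(2) has a global solution, which is unique on every compact time interval containing $0$. The field $E$ is continuous. For all $\alpha\le\beta$ and $t\ge0$,*

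$$
\int_\alpha^\beta|\psi(x,t)|^2dx+2\int_0^t\Big(|u_-(\alpha-t+s,s)|^2+|u_+(\beta+t-s,s)|^2\Big)ds=\int_{\alpha-t}^{\beta+t}|f|^2.\tag{4}
$$

*If the Gauss law $E_0'=\lambda_1|f|^2$ holds, then $L\equiv0$.*

**(b)** *If two sets of data have $\|\cdot\|_I$-norm at most $R$, then for $|t|\le|I|/2$,*
$$\big\|(\psi-\tilde\psi,\mathcal A-\tilde{\mathcal A})(t)\big\|_{I_t}\le C(|I|,R)\,\big\|(f-\tilde f,a-\tilde a)\big\|_I .$$

**(c)** *Let $X=L^2(\mathbb R)$ or $X=D$. For every $T>0$, the map $(f,a)\mapsto(\psi,\mathcal A)$ is continuous from $X\times BC$ to*
$$C([-T,T];X)\times BC(\mathbb R\times[-T,T]).$$
*For such data, (3) holds with $p\in X$. If $X=L^2$, then $\|\psi(t)\|_{L^2}=\|f\|_{L^2}$. Moreover, $A_0,A_1\in C(\mathbb R;BC)$ if $a_0,a_1$ are uniformly continuous, and $E\in C(\mathbb R;BC)$ if $E_0$ is uniformly continuous. The last condition follows from the Gauss law.*

**(d)** *Let $k\ge1$, $f\in H^k_{\rm loc}$ and $a\in C^k$. Then $\psi\in C(\mathbb R;H^k_{\rm loc})$, and $\partial_x^j\mathcal A$ is continuous for $j\le k$. If also $\partial_x^j(f,a)\in X\times BC$ for $j\le k$, then for these $j$ we have $\partial_x^j\psi\in C(\mathbb R;X)$, and $\partial_x^j\mathcal A$ is bounded on each $\mathbb R\times[-T,T]$. Smooth data give smooth solutions, and every solution in (c) is a limit of smooth solutions.*

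This contains Theorems 1 and 2 of [8], without the smallness conditions of the former. One point of interpretation is needed. In [8] the conclusion is written $\mathcal A\in C([0,T];BC)$ for all $a\in BC$. Continuity in the supremum norm cannot hold in that generality, as the solution $\psi=0$, $A_0=A_1=\sin((x+t)^2)$ shows. One must either understand continuity in $t$ locally uniformly in $x$, or take uniformly continuous data. Part (c) proves both versions.

## 2. The equations as a transport system

Set $B_\pm=A_0\mp A_1$ and $E_\pm=E\mp L$. Then (1), together with the definitions of $E$ and $L$, is equivalent to

$$
\begin{aligned}
\partial_\pm u_\pm&=-imu_\mp+i\lambda_1B_\mp u_\pm+iN(u_\pm,u_\mp),\\
\partial_\pm B_\pm&=\pm E_\mp,\\
\partial_\pm E_\pm&=\pm2\lambda_1|u_\mp|^2 .
\end{aligned}\tag{5}
$$

We abbreviate this as $\partial_\pm Z_\pm=P_\pm(Z)$, where $Z_\pm=(u_\pm,B_\pm,E_\pm)$. The data are $z_\pm=(f_\pm,\,a_0\mp a_1,\,E_0)$. The vector $Z=(Z_+,Z_-)$ lies in $V=(\mathbb C\times\mathbb R^2)^2$, which we norm by the largest modulus of its six components.

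Denote integration along characteristics by
$$J_\pm g(x,t)=\int_0^tg(x\mp(t-s),s)\,ds .$$
For locally integrable $g$ and $y_0$, the unique solution in $C_t\mathcal D'$ of $\partial_\pm y=g$, $y(0)=y_0$, is $y_0(x\mp t)+J_\pm g$. Hence (1)–(2) is equivalent to the validity almost everywhere of

$$Z_\pm=z_\pm(x\mp t)+J_\pm P_\pm(Z).\tag{6}$$

Replacing $Z_\pm(x,t)$ by $(\bar u_\pm,B_\pm,-E_\pm)(-x,-t)$, and the data accordingly, preserves (6). So from now on we take $t\ge0$.

## 3. The main argument

Fix a compact interval $I$ of any length, and data with $\|(f,a)\|_I\le R$. Choose a Borel representative of $f$ that is finite everywhere. We solve (6) at *every* point of the triangle
$$\Delta=\{(x,t):\ t\ge0,\ x\in I_t\}.$$

### Step 1. Divide by a weight

Let $w:I\to[1,\infty)$ be any square-integrable Borel function with $w\ge|f|$, for example $w=1+|f|$. Put
$$w_\pm(x,t)=w(x\mp t),\qquad U_\pm=u_\pm/w_\pm,\qquad W_\pm=(U_\pm,B_\pm,E_\pm).$$
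The new data $W^0_\pm=(f_\pm/w,\,a_0\mp a_1,\,E_0)$ are bounded.

The factor $w_\pm$ commutes with $J_\pm$, and $N(ru,sv)=rs^2N(u,v)$ for $r,s>0$. Therefore (6) becomes
$$W_\pm=W^0_\pm(x\mp t)+J_\pm\big(w_\mp^2F_\pm(W)\big),$$
where
$$
F_\pm(W)=\Big(-\frac{imU_\mp}{w_+w_-}+\frac{i\lambda_1B_\mp U_\pm}{w_\mp^2}+iN(U_\pm,U_\mp),\ \ \pm\frac{E_\mp}{w_\mp^2},\ \ \pm2\lambda_1|U_\mp|^2\Big).
$$
Since $w\ge1$, the function $F$ is a polynomial in the real coordinates of $W$ whose coefficients are bounded *independently of $w$*.

### Step 2. Contract

Let $K>0$, to be chosen in Step 3. Fix $\chi\in C_c^\infty(V;[0,1])$ with $\chi(W)=1$ for $|W|\le K$. Then $G=\chi F$ is bounded, and it is Lipschitz in $W$ with a constant $\Lambda=\Lambda(K)>0$ independent of $w$, $x$ and $t$. On bounded Borel functions $W:\Delta\to V$, define
$$\Phi(W)_\pm=W^0_\pm(x\mp t)+J_\pm\big(w_\mp^2G_\pm(W)\big).$$

The function
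$$\tau(x,t)=\frac12\int_{x-t}^{x+t}w^2$$
is bounded on $\Delta$ and vanishes at $t=0$. It is absolutely continuous along every characteristic, with $\partial_\pm\tau=w_\mp^2$. Hence

$$J_\pm\big(w_\mp^2e^{2\Lambda\tau}\big)=\frac{e^{2\Lambda\tau}-1}{2\Lambda}.\tag{7}$$

Use the complete norm $\|W\|_*=\sup_\Delta e^{-2\Lambda\tau}|W|$. By (7), $\Phi$ preserves boundedness and
$$\|\Phi(W)-\Phi(\tilde W)\|_*\le\tfrac12\|W-\tilde W\|_* .$$
So $\Phi$ has a unique fixed point.

With the same $w$ and $K$, the fixed points for two data $W^0,\tilde W^0$ satisfy $\|W-\tilde W\|_*\le\sup_I|W^0-\tilde W^0|+\frac12\|W-\tilde W\|_*$. Therefore

$$\sup_\Delta|W-\tilde W|\le2\exp\big(\Lambda\|w\|^2_{L^2(I)}\big)\,\sup_I|W^0-\tilde W^0|.\tag{8}$$

### Step 3. The cutoff is never active

Let $W$ be the fixed point, and put $\theta=\chi(W)\in[0,1]$. The corresponding $Z$ satisfies
$$Z_\pm=z_\pm(x\mp t)+J_\pm(\theta P_\pm(Z))$$
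everywhere on $\Delta$. In particular, $u_\pm$ is absolutely continuous along each of its characteristics. The chain rule gives

$$\partial_\pm|u_\pm|^2=\pm h,\qquad h=2\theta\,\big(2\lambda_3\operatorname{Re}(u_+\bar u_-)-m\big)\operatorname{Im}(u_+\bar u_-).\tag{9}$$

Since $W$ is bounded, $|h|$ is at most a multiple of $w_+^2w_-^2$, so $h\in L^1(\Delta)$.

Let $\Omega\subset\Delta$ be the trapezoid with base $[\alpha-t,\beta+t]\times\{0\}$ and top $[\alpha,\beta]\times\{t\}$. Integrate (9) along each characteristic from the base until it leaves $\Omega$, and then integrate over the starting point. Fubini's theorem gives
$$
\begin{aligned}
\int_\alpha^\beta|u_+(x,t)|^2dx+2J_-(|u_+|^2)(\beta,t)&=\int_{\alpha-t}^{\beta+t}|f_+|^2+\iint_\Omega h,\\
\int_\alpha^\beta|u_-(x,t)|^2dx+2J_+(|u_-|^2)(\alpha,t)&=\int_{\alpha-t}^{\beta+t}|f_-|^2-\iint_\Omega h.
\end{aligned}
$$
Their sum is (4). For $\alpha=\beta=x$ it reads

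$$J_+(|u_-|^2)+J_-(|u_+|^2)=Q,\qquad\text{where}\quad Q(x,t)=\frac12\int_{x-t}^{x+t}|f|^2\le\frac{R^2}2.\tag{10}$$

We now follow Delgado and Huh. By (9),
$$\partial_\pm|u_\pm|^2\le|m||u_\mp|^2+\big(|m|+4|\lambda_3||u_\mp|^2\big)|u_\pm|^2 .$$
Grönwall's inequality along one characteristic, together with (10), yields

$$|u_\pm(x,t)|^2\le\big(|f_\pm(x\mp t)|^2+|m|Q\big)\,e^{|m|t+4|\lambda_3|Q}.\tag{11}$$

Divide (11) by $w_\pm^2$. Then use (10) in the integral equation for $E_\pm$, and insert the result in the one for $B_\pm$. This gives
$$|U_\pm|^2\le(1+|m|R^2)\,e^{|m||I|+2|\lambda_3|R^2},$$
$$|E_\pm|\le R+|\lambda_1|R^2,\qquad |B_\pm|\le R+|I|\,(R+|\lambda_1|R^2).$$

Thus $|W|\le K_0(|I|,R)$, where $K_0$ *depends neither on $K$ nor on $w$*. Choose $K=K_0$. Then $\theta\equiv1$, so $Z$ solves (6) on all of $\Delta$.

### Step 4. Uniqueness

Let $Z$ and $\tilde Z$ solve (6) on $\Delta$ with the same data. Suppose that $|u_\pm|\le p(x\mp t)$ and $|\tilde u_\pm|\le\tilde p(x\mp t)$, with $p,\tilde p\in L^2(I)$. By (6), the components $E_\pm,\tilde E_\pm$ are bounded, and hence so are $B_\pm,\tilde B_\pm$.

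Take $w=1+|f|+p+\tilde p$. Then $W$ and $\tilde W$ are bounded. If $K$ exceeds both bounds, they are fixed points of the same contraction, so they coincide.

If the hypotheses hold only almost everywhere, the same argument with essential suprema gives $Z=\tilde Z$ almost everywhere. Here we use that, by Fubini's theorem, $J_\pm$ preserves inequalities that hold almost everywhere.

### Step 5. Lipschitz dependence

Let $(f,a)$ and $(\tilde f,\tilde a)$ have norm at most $R$, and let $\delta>\|(f-\tilde f,a-\tilde a)\|_I$. This time take
$$w=1+|f|+|\tilde f|+\frac{|f-\tilde f|}{\delta}.$$
Then
$$\|w\|_{L^2(I)}\le|I|^{1/2}+2R+1,\qquad \sup_I|W^0-\tilde W^0|\le\delta .$$
By Step 4, the solutions do not depend on the weight used to construct them. Since $K_0$ and $\Lambda$ are independent of $w$, estimate (8) gives, with $C=C(|I|,R)$,

$$|u_\pm-\tilde u_\pm|\le C\delta\,w(x\mp t),\qquad|B_\pm-\tilde B_\pm|+|E_\pm-\tilde E_\pm|\le C\delta\qquad\text{on }\Delta.\tag{12}$$

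Take the $L^2(I_t)$ norm in the first inequality, and let $\delta$ decrease to the distance between the data. This proves the estimate in **(b)**.

## 4. The remaining assertions

### Proof of (a)

By Step 4, the solutions on the triangles over $I=[-n,n]$ agree on overlaps. They define a solution of (6) for all $t\ge0$, which satisfies (4). By (11), condition (3) holds for $t\le T$ with

$$p(y)^2=\big(|f(y)|^2+|m|M(y)\big)e^{|m|T+4|\lambda_3|M(y)},\qquad M(y)=\int_{y-2T}^{y+2T}|f|^2.\tag{13}$$

Uniqueness on $[0,T]$ follows from Step 4, because $\mathbb R\times[0,T)$ is a countable union of triangles $\Delta$.

If $f$ is continuous, we may take $w$ constant on $I$. Then $\Phi$ preserves continuous functions, so $Z$ is continuous. In general, approximate $f$ in $L^2(I)$ by continuous functions and apply Step 5. It follows that $B_\pm$ and $E_\pm$ are continuous and that $\psi\in C_tL^2_{\rm loc}$.

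Finally, (6) and (10) give
$$2L=E_--E_+=E_0(x+t)-E_0(x-t)-\lambda_1\int_{x-t}^{x+t}|f|^2,$$
which vanishes under the Gauss law. ∎

### Proof of (c)

Apply Steps 3 and 5 on the intervals $I=[y-T,y+1+T]$. The constants are uniform in $y$. So $\mathcal A$ is bounded on $\mathbb R\times[0,T]$ and depends continuously on the data in the supremum norm.

By (a) and (b), the map $(t,f,a)\mapsto\psi(t)$ is continuous into $L^2_{\rm loc}$. By (4),
$$\|\mathbf 1_{|x|>r+T}\,\psi(t)\|_X\le C_T\|\mathbf 1_{|x|>r}\,f\|_X\qquad(0\le t\le T).$$
The right side tends to $0$ as $r\to\infty$, uniformly along any convergent sequence in $X$. Hence the map is continuous into $X$. Since $[0,T]$ is compact, the solution map is continuous into $C([0,T];X)$.

If $f\in X$, then $M$ is bounded and $\sqrt M\in X$, so the function $p$ in (13) belongs to $X$. Also, $Q(x,t)\to0$ as $|x|\to\infty$, uniformly for $t\le T$. By (10), the flux terms in (4) therefore vanish as $\alpha\to-\infty$ and $\beta\to\infty$. For $f\in L^2$ this gives conservation of total charge.

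The function $E_\pm-E_0(x\mp t)$ is continuous and bounded by $2|\lambda_1|Q$, so it is uniformly continuous on $\mathbb R\times[0,T]$. Hence so is
$$B_\pm-(a_0\mp a_1)(x\mp t)=\pm\frac12\int_{x-t}^{x+t}E_0\ \pm\ J_\pm\big(E_\mp-E_0(x\pm t)\big).$$
This proves the assertions about $C(\mathbb R;BC)$. ∎

### Proof of (d)

Now $f$ is locally bounded, and the classical argument applies. Take $I=[y-T,y+1+T]$ and $0\le t\le T$, so that $1\le|I_t|\le1+2T$. We use two standard facts [11, Chapter 13], which hold uniformly on these intervals:

- $H^k$ is an algebra and embeds in $C^{k-1}$.
- If $G$ is smooth and $G(0)=0$, then $\|G(W)\|_{H^k}\le C\|W\|_{H^k}$, where $C$ depends only on $G$, $k$, $T$ and a bound for $\|W\|_{L^\infty}$ (Moser's inequality).

Take the constant weight $w=1+\sup_I|f|$. Then $G$ is smooth and independent of $(x,t)$, and $G(0)=0$. The iterates $W^{(n)}=\Phi^n(0)$ are uniformly bounded, so
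$$\|W^{(n+1)}(t)\|_{H^k(I_t)}\le C+C\int_0^t\|W^{(n)}(s)\|_{H^k(I_s)}\,ds .$$
Here and below, $C$ depends only on $k$, $T$ and a bound for $\|z\|_{H^k(I)}$. By induction, $\|W^{(n)}(t)\|_{H^k(I_t)}\le Ce^{Ct}$, and the uniform limit $W$ inherits this bound. Thus $P(Z)\in L^\infty([0,T];H^k_{\rm loc})$. Formula (6) and the continuity of translations now give $Z\in C_tH^k_{\rm loc}$.

The spinor equations are linear in $\psi$, with coefficients that are polynomials in $Z$. The algebra property and Grönwall's inequality therefore give

$$\|\psi(t)\|_{H^k(I_t)}\le C\|f\|_{H^k(I)}.\tag{14}$$

Next, differentiate (4) in $\alpha$ or in $\beta$ and use (6), to obtain
$$\partial_xE_\pm=\lambda_1|\psi|^2+\big(E_0'-\lambda_1|f|^2\big)(x\mp t).$$
So $E_\pm$ has $k$ continuous $x$-derivatives. By (6), so does $B_\pm$.

If $\partial_x^j(f,a)\in X\times BC$ for $j\le k$, all these bounds are uniform in $y$. Then $\partial_x^j\mathcal A$ is bounded on $\mathbb R\times[0,T]$. By (14), the tails of $\partial_x^j\psi(t)$ are small in $X$ uniformly for $t\le T$, so $\partial_x^j\psi\in C([0,T];X)$ as in (c).

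Time derivatives are obtained from (5), so smooth data give smooth solutions. Smooth data are dense in $X\times BC$, and the last assertion follows from (c). ∎

## References

1. A. Bielecki, *Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires*, Bull. Acad. Polon. Sci. Cl. III **4** (1956), 261–264.
2. A. Bressan and Y. Zheng, *Conservative solutions to a nonlinear variational wave equation*, Comm. Math. Phys. **266** (2006), 471–497.
3. T. Candy, *Global existence for an $L^2$ critical nonlinear Dirac equation in one dimension*, Adv. Differential Equations **16** (2011), 643–666.
4. J. M. Chadam, *Global solutions of the Cauchy problem for the (classical) coupled Maxwell–Dirac equations in one space dimension*, J. Funct. Anal. **13** (1973), 173–184.
5. V. Delgado, *Global solutions of the Cauchy problem for the (classical) coupled Maxwell–Dirac and other nonlinear Dirac equations in one space dimension*, Proc. Amer. Math. Soc. **69** (1978), 289–296.
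6. H. Huh, *Global solutions to Gross–Neveu equation*, Lett. Math. Phys. **103** (2013), 927–931.
7. H. Huh and B. Moon, *Low regularity well-posedness for Gross–Neveu equations*, Commun. Pure Appl. Anal. **14** (2015), 1903–1913.
8. S. Selberg, *Global existence in the critical space for the Thirring and Gross–Neveu models coupled with the electromagnetic field*, arXiv:1707.02719 (2017).
9. S. Selberg and A. Tesfahun, *Sharp ill-posedness for the Maxwell–Dirac equations in one space dimension*, arXiv:1901.08409 (2019).
10. L. Tartar, *Some existence theorems for semilinear hyperbolic systems in one space variable*, MRC Technical Summary Report, University of Wisconsin–Madison, 1980.
11. M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, 2nd ed., Springer, 2011.
12. Y. Zhang and Q. Zhao, *Global solution to nonlinear Dirac equation for Gross–Neveu model in $1+1$ dimensions*, Nonlinear Anal. **118** (2015), 82–96; arXiv:1407.4221.
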